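\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\Qd}{\mathrm{Qd}}
\begin{document}
\title[A short proof of Jackson's theorem]
{A short proof that $\Qd(p)$-free rank two groups act freely on a homotopy product of two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson proved that a finite group of rank two which does not $p'$-involve $\Qd(p)$ for any odd prime $p$ acts freely on a finite homotopy product of two spheres. The main step is to construct certain characters of the Sylow subgroups, and his construction rests on classification theorems for groups of $p$-rank two and their fusion. We construct these characters using only textbook group theory.

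{\it 2020} MSC: 57S17, 55R91, 20C15, 20D20
\end{abstract}
\maketitle

\section{Introduction}

The rank $\rk(G)$ of a finite group $G$ is the largest $r$ such that $G$ contains $(\mathbb{Z}/p)^r$ for some prime $p$. Swan \cite{Swan} showed that groups of rank one act freely on finite homotopy spheres, and a conjecture of Benson and Carlson \cite{BC} predicts that groups of rank $r$ act freely on finite homotopy products of $r$ spheres. Adem and Smith \cite{AS} settled the case of $p$-groups of rank two. Jackson \cite{J} then treated every rank two group that avoids a certain subquotient. Our purpose is to give a simpler proof of his theorem, whose statement requires two definitions.

\begin{definition}
A group $L$ is \emph{$p'$-involved} in $G$ if $L\cong H/D$ for some $D\lhd H\subseteq G$ with $|D|$ prime to $p$.
\end{definition}

\begin{definition}
$\Qd(p)$ denotes $V\rtimes SL(V)$, where $V=\mathbb{F}_p^2$.
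\end{definition}

\begin{theorem}[Jackson \cite{J}]\label{thm:main}
Suppose that $G$ is a finite group of rank two and that there is no odd prime $p$ for which $\Qd(p)$ is $p'$-involved in $G$. Then $G$ acts freely on a finite CW-complex $Y\simeq\mathbb{S}^{n_1}\times\mathbb{S}^{n_2}$.
\end{theorem}

Since $\Qd(p)$ has even order, the following is a special case.

\begin{corollary}
Every rank two group of odd order acts freely on a finite CW-complex $Y\simeq\mathbb{S}^{n_1}\times\mathbb{S}^{n_2}$.
\end{corollary}

We keep Jackson's plan. General topological results reduce the theorem to finding a \emph{$p$-effective character} for each prime $p$, and the work lies in finding these characters. For odd $p$, Jackson uses the Alperin--Goldschmidt fusion theorem, Blackburn's classification of $p$-groups of rank two \cite{Bl}, and results of D\'iaz, Ruiz and Viruel \cite{DRV}. For $p=2$, he adapts an argument of Alperin, Brauer and Gorenstein \cite{ABG2} to reduce to dihedral, semidihedral and wreathed Sylow subgroups. He then goes through the wreathed fusion patterns with the help of \cite{ABG1} and \cite{BW}.

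Two later papers revisit parts of this proof. Hambleton and Yal\c{c}\i n \cite{HY} give another passage from characters to actions on spheres, quoting Jackson for the characters. K\i zmaz and Yal\c{c}\i n \cite{KY} give another treatment of the primes $p>3$, based on Blackburn's classification and Stellmacher's version of the $ZJ$-theorem.

None of the group-theoretic results just listed is used here. In Section~\ref{sec:crit}, Sylow's theorem shows that either an induced character is $p$-effective or $G$ induces $SL(V)$ on a subgroup $V\cong(\mathbb{Z}/p)^2$. In the second case, a Frattini argument produces $\Qd(p)$ when $p$ is odd (Section~\ref{sec:odd}). When $p=2$, a counting argument gives an abelian subgroup of index two in the Sylow subgroup, and the transfer then gives one formula for the character, valid for every fusion pattern (Section~\ref{sec:two}). These three sections are our contribution. The topological reduction in Section~\ref{sec:pre} is known, and we follow the first part of \cite{HY} for it.

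Throughout, $x^g=g^{-1}xg$, and automorphisms are written as exponents.

\section{Preliminaries}\label{sec:pre}

We quote three topological results. They hold for every finite group $G$, with no hypothesis on its rank or its subquotients.

\begin{theorem}[{Adem and Smith \cite[Theorem 1.4]{AS}}]\label{thm:as}
Let $X$ be a finite dimensional $G$-CW complex in which every abelian subgroup of an isotropy group is cyclic. If the space $X$ is simply connected and finitely dominated, then $G$ acts freely on a finite CW-complex $Y\simeq\mathbb{S}^N\times X$ for some $N>0$.
\end{theorem}

The second comes from the mapping telescope construction of Conner and Floyd.

\begin{theorem}[{Leary and Nucinkis \cite[Proposition 3.1]{LN}}]\label{thm:ln}
There is a finite dimensional contractible $G$-CW complex whose isotropy groups have prime power order.
\end{theorem}

The third is proved cell by cell, using fiber joins to kill the obstructions, by a method due to Connolly and Prassidis. We state the case used in \cite[Section 3]{HY}, writing $\mathbb{S}(W)$ for the unit sphere of $W$.

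\begin{theorem}[{Klaus \cite[Proposition 2.7]{K}; see also \cite[Propositions 4.3 and 4.4]{UY}}]\label{thm:glue}
Let $B$ be a finite dimensional $G$-CW complex whose isotropy groups have prime power order. Let $\chi$ be a conjugation invariant function on the elements of prime power order in $G$, whose restriction to each subgroup $P$ of prime power order is the character of a unitary representation $W_P$. Then for some $k\geq1$ there is a $G$-fibration $X\to B$ whose fiber over each point $b$ is $G_b$-homotopy equivalent to $\mathbb{S}(W_{G_b}^{\oplus k})$, and $X$ is $G$-homotopy equivalent to a finite dimensional $G$-CW complex.
\end{theorem}

From now on $G$ has rank two.

\begin{definition}[\cite{J}]
Let $S$ be a Sylow $p$-subgroup of $G$. A function on $S$ \emph{respects fusion} if it takes equal values on elements that are conjugate in $G$. A \emph{$p$-effective character of $G$} is a nonzero character $\chi$ of $S$ that respects fusion and satisfies $[\chi|_E,1_E]=0$ for every subgroup $E\cong(\mathbb{Z}/p)^2$ of $S$.
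\end{definition}

\begin{proposition}[compare \cite{J,HY}]\label{prop:red}
If $G$ has a $p$-effective character $\chi_p$ for every prime $p$ dividing $|G|$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Replace the $\chi_p$ by multiples having a common degree $n\geq2$. Since they respect fusion, they extend to a single conjugation invariant function $\chi$ on the elements of prime power order. By Sylow's theorem, $\chi$ restricts to a character on every subgroup of prime power order.

Apply Theorem~\ref{thm:glue} to the complex $B$ of Theorem~\ref{thm:ln}. As $B$ is contractible, $X\simeq\mathbb{S}^{2kn-1}$. A subgroup $E\cong(\mathbb{Z}/p)^2$ fixes no point of any fiber, because $[\chi|_E,1_E]=0$, and so it fixes no point of $X$. Both properties pass to a finite dimensional $G$-CW complex that is $G$-homotopy equivalent to $X$. Every noncyclic abelian subgroup of $G$ contains such an $E$, so Theorem~\ref{thm:as} applies to this complex.
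\end{proof}

\section{A criterion for $p$-effective characters}\label{sec:crit}

Fix a prime $p$ dividing $|G|$ and a Sylow $p$-subgroup $S$. Let $K$ be the intersection of the elementary abelian subgroups of $S$ that are maximal under inclusion. Then $K$ is normal in $S$. It contains every central element of $S$ of order $p$, so it is nontrivial. Since $\rk(G)=2$, it lies in every subgroup $E\cong(\mathbb{Z}/p)^2$ of $S$.

\begin{definition}
$K$ is \emph{strongly closed} if $K^g\cap S\subseteq K$ for all $g\in G$.
\end{definition}

The character in the next proposition is the one that Jackson attaches to a strongly closed central subgroup.

\begin{proposition}\label{prop:sc}
If $K$ is strongly closed, then $G$ has a $p$-effective character.
\end{proposition}

\begin{proof}
Let $\rho$ be the regular character of $K$ and put $\chi=\ind_K^S(\rho-1_K)$. This character is constant on $K\setminus\{1\}$ and vanishes on $S\setminus K$, so it respects fusion. Its restriction to $K$ is $[S:K](\rho-1_K)$. Hence it has no trivial constituent on any subgroup containing $K$.
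\end{proof}

When the criterion fails, we obtain the same configuration at every prime.

\begin{proposition}\label{prop:local}
Suppose that $K$ is not strongly closed.
\begin{enumerate}
\item $S$ has more than one maximal elementary abelian subgroup, and $K$ is the unique subgroup of order $p$ in $Z(S)$.
\item There is a subgroup $V\cong(\mathbb{Z}/p)^2$ of $S$ such that $T=C_S(V)$ is a Sylow $p$-subgroup of $C_G(V)$ and $T\neq S$. Every element of order $p$ in $T$ lies in $V$, and the group induced on $V$ by $N_G(T)$ contains $SL(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S$ had only one maximal elementary abelian subgroup, then $K$ would contain all elements of order $p$ in $S$ and would be strongly closed. So there are at least two, each of order at most $p^2$, and therefore $|K|=p$. This gives (1).

There is now a conjugate $K^g\neq K$ contained in $S$. Put $V=KK^g\cong(\mathbb{Z}/p)^2$ and let $T$ be a Sylow $p$-subgroup of $C_G(V)$. Then $V\subseteq Z(T)$. Since $\rk(G)=2$, every element of order $p$ in $T$ lies in $V$, so $N_G(T)$ normalizes $V$. Since $Z(S)$ is cyclic, $T$ is not a Sylow subgroup of $G$.

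Let $L$ be either $K$ or $K^g$. The group $C_G(L)$ contains $T$, and it also contains a Sylow $p$-subgroup of $G$. Hence $T$ is a proper normal subgroup of some $p$-subgroup $P$ of $C_G(L)$. By the choice of $T$, the group $P$ does not centralize $V$. It therefore induces on $V$ the group of order $p$ of transvections fixing the line $L$. In a basis adapted to $V=K\times K^g$, the two choices of $L$ give the upper and the lower unitriangular matrices, which generate $SL(V)$.

Finally, conjugate the pair $(V,T)$ so that $T\subseteq S$. Then $T=C_S(V)$.
\end{proof}

\section{Odd primes}\label{sec:odd}

As in \cite{J}, the element $-1\in SL(V)$ splits an extension. Jackson first shows that the $p$-group involved is homocyclic. With a Frattini argument, its structure is not needed.

\begin{theorem}\label{thm:odd}
If $p$ is odd and $K$ is not strongly closed, then $\Qd(p)$ is $p'$-involved in $G$.
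\end{theorem}

\begin{proof}
Take $V$ and $T$ from Proposition~\ref{prop:local}. Let $N$ and $N_0$ be the preimages in $N_G(T)$ of $SL(V)$ and $\{\pm1\}$, so that $N_0\lhd N$. Since $C_N(V)$ has index two in $N_0$ and $p$ is odd, $T$ is a normal Sylow $p$-subgroup of $N_0$. By the Schur--Zassenhaus theorem, $T$ has a complement $H$ in $N_0$, and all complements are conjugate under $T$. The Frattini argument gives $N=TM$, where $M=N_N(H)$.

As $T$ centralizes $V$, the group $M$ induces $SL(V)$ on $V$, and some element of $H$ induces $-1$. Now $[T\cap M,H]\subseteq T\cap H=1$. An element of order $p$ in $T\cap M$ would thus lie in $V$ and be fixed by $-1$, which is impossible. Hence $T\cap M=1$. It follows that $C_M(V)$ embeds in the $p'$-group $N_0/T$, and that
\[ VM/C_M(V)\cong V\rtimes SL(V)=\Qd(p). \qedhere \]
\end{proof}

\section{Prime two}\label{sec:two}

We first find an abelian subgroup of index two in $S$ and then use it to build the character. The groups in the following lemma fall under Higman's study of Suzuki $2$-groups \cite{Hig}, but a count and a classical identity of Burnside are enough for our purpose.

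\begin{lemma}\label{lem:ab}
Let $T$ be a finite $2$-group with exactly three involutions, all central. Suppose that $T$ has an automorphism $\sigma$ of order two and an automorphism $\eta$ of $3$-power order, each of which moves an involution. Then $T$ is abelian.
\end{lemma}

\begin{proof}
Let $z$ be the unique involution fixed by $\sigma$. The automorphism $\eta$ permutes the three involutions cyclically. For $x\neq1$, let $\iota(x)$ be the involution in $\langle x\rangle$. It depends only on the conjugacy class of $x$ in $T$, and it equals $z$ if $\sigma$ fixes or inverts $x$. Put
\[ Q=C_T(\sigma),\qquad I=\{x^{-1}x^\sigma : x\in T\}, \]
so that $|Q|\,|I|=|T|$. Note that $\sigma$ inverts every element of $I$.

Let $D$ be either $Q$ or $I$. For distinct $a,b\in D$ we have
\[ \iota(b^{-1}a)=\iota(ab^{-1})=z. \]
This is clear for $Q$. For $I$, write $a=x^{-1}x^\sigma$ and $b=y^{-1}y^\sigma$; then $ab^{-1}$ is conjugate to $w^{-1}w^\sigma\in I$, where $w=xy^{-1}$.

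It follows that the map $D\times D\to T$ given by $(a,c)\mapsto ac^\eta$ is injective. Indeed, $ac^\eta=bd^\eta$ gives $b^{-1}a=(dc^{-1})^\eta$, and if this element were nontrivial, applying $\iota$ would give $z=z^\eta$. Thus $|Q|^2\leq|T|$ and $|I|^2\leq|T|$. Both must be equalities, and so
\[ T=QQ^\eta. \]

Having only one involution, $Q$ is cyclic or generalized quaternion. So $T$ is generated by at most four elements. The Sylow $3$-subgroups of $GL_4(\mathbb{F}_2)$ are isomorphic to $(\mathbb{Z}/3)^2$, so $\eta^3$ acts trivially on $T/\Phi(T)$. An automorphism of odd order with this property is trivial \cite[Theorem 5.1.4]{Gor}, so $\eta^3=1$.

Since $\eta$ fixes no involution, it fixes no nontrivial element. Every $x\in T$ therefore has the form $y^{-1}y^\eta$, which yields Burnside's identity $xx^\eta x^{\eta^2}=1$. In particular, the map $x\mapsto xx^\eta=(x^{-1})^{\eta^2}$ reverses products:
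\begin{equation}\label{eq:rev}
ab\,a^\eta b^\eta=bb^\eta\,aa^\eta\qquad(a,b\in T).
\end{equation}

If $Q=\langle a\rangle$ is cyclic, then \eqref{eq:rev} with $b=a$ shows that $a$ commutes with $a^\eta$, so $T$ is abelian. Otherwise there are $a,b\in Q$ with $a^2=b^2=z$ and $ab=zba$. Put $c=aa^\eta=(a^{-1})^{\eta^2}$ and $d=b^\eta$. Equation \eqref{eq:rev} becomes $zcd=dc$, so
\[ (cd)^2=zc^2d^2=z\,z^{\eta^2}z^\eta=1. \]
Then $cd$ is central, so $c$ commutes with $d$. This contradicts $zcd=dc$.
\end{proof}

In the next three statements we assume that $p=2$ and that $K$ is not strongly closed. By Proposition~\ref{prop:local}, $K=\langle z\rangle$, where $z$ is the only involution in $Z(S)$. The first statement is a weak form of the structure theorem that Jackson extracts from \cite{ABG2}.

\begin{proposition}\label{prop:A}
$S$ has an abelian subgroup $A$ of index two such that every involution of $A$ is conjugate to $z$ in $G$, and $S\setminus A$ contains an involution $s$.
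\end{proposition}

\begin{proof}
Take $V$ and $T$ from Proposition~\ref{prop:local}. Then $z\in V$, and some $3$-element $\eta\in N_G(T)$ permutes the involutions of $V$ cyclically.

Suppose that $T=V$, and choose $s\in V\setminus K$. Then $C_S(s)=V$, so $s$ has $|S|/4$ conjugates in $S$, all lying in one coset of $[S,S]$. Thus $S$ is a nonabelian $2$-group whose commutator subgroup has index four. Such a group has a cyclic subgroup $A$ of index two \cite[Theorem 5.4.5]{Gor}. The only involution of $A$ is central in $S$, so it is $z$, and $s\notin A$.

Now suppose that $T\neq V$, and put $R=N_S(V)$. Since $R\supseteq N_S(T)\supsetneq T$ and $R/T$ embeds in $GL(V)\cong\Sigma_3$, we have $[R:T]=2$. The group $T$ has an element of order four, so, using $\eta$, all three involutions of $V$ are squares in $T$. On the other hand, every square in $R$ lies in $T$. Hence $V\setminus\{1\}$ is exactly the set of involutions that are squares in $R$, and $V$ is characteristic in $R$. This gives $N_S(R)=R$, so $R=S$.

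By Proposition~\ref{prop:local}(1) there is an involution $s\in S\setminus V$. It lies outside $T=C_S(V)$, so it moves an involution of $T$. Lemma~\ref{lem:ab}, applied to conjugation by $s$ and by $\eta$, shows that $T$ is abelian. We take $A=T$.
\end{proof}

\begin{lemma}\label{lem:sign}
There are linear characters $\lambda_t$ of $C_G(t)$, one for each conjugate $t$ of $z$, with the following properties.
\begin{enumerate}
\item $\lambda_t(t)=1$, and $\lambda_t$ is $-1$ on every other involution of $C_G(t)$.
\item $\lambda_{t^g}(x^g)=\lambda_t(x)$ for all $g\in G$ and $x\in C_G(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{a\in A: a^s=a^{-1}\}$. This normal subgroup of $S$ contains $a^{-1}a^s$ for every $a\in A$, so $S/J$ is abelian. An involution of $A$ lies in $J$ exactly when it is central in $S$, that is, when it is $z$. The involutions outside $A$ form the coset $sJ$. If $A$ is not cyclic, it has just two further involutions, $u$ and $uz$. They lie in the coset $uJ$, and $\langle sJ,uJ\rangle\cong(\mathbb{Z}/2)^2$. Whether or not $A$ is cyclic, we can therefore inflate from $S/J$ a linear character $\lambda$ of $S$ that is $1$ on $z$ and $-1$ on every other involution.

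Put $C=C_G(z)$, and let $\lambda_z\colon C\to\mathbb{C}^\times$ be the transfer of $\lambda$ \cite[Section 7.3]{Gor}. This is the homomorphism
\[ \lambda_z(x)=\prod_i\lambda(g_ix^{n_i}g_i^{-1}), \]
where the cosets $Sg_i$ represent the orbits of $\langle x\rangle$ on the right cosets of $S$ in $C$, and the $n_i$ are the orbit lengths. Let $x$ be an involution. Orbits of length two contribute $1$. Each fixed coset contributes $1$ if $x=z$, and $-1$ if $x\neq z$, because $z$ is central in $C$. The number of fixed cosets is odd, since $[C:S]$ is odd. So $\lambda_z$ satisfies (1).

For $t=z^g$, put $\lambda_t(x^g)=\lambda_z(x)$. This does not depend on the choice of $g$, because $\lambda_z$ is a class function on $C$. Both properties follow.
\end{proof}

We now assemble these linear characters into a representation of degree three, modeled on the one that Jackson writes down for wreathed groups. We need not check that its character respects fusion. It is enough to check this for the dimensions of its fixed subspaces, since, as in Artin's induction theorem, these determine the sum of the Galois conjugates of the character.

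\begin{proposition}\label{prop:char}
$G$ has a $2$-effective character.
\end{proposition}

\begin{proof}
If $A$ is cyclic, let $\mu$ be a faithful linear character of $A$. Otherwise the involutions of $A$ are $z$, $u$ and $u^s=uz$, and we let $\mu=\lambda_u|_A$. In both cases $\mu(z)=-1$. Let $W$ be the representation of $S$ with character
\[ \psi=\lambda_z|_S+\ind_A^S\mu. \]
Write $W^x$ for the subspace fixed by $x\in S$, and put $d(x)=\dim W^x$.

We claim that $W^t$ is a line for each involution $t\in S$, and that $C_S(t)$ acts on this line through $\lambda_t$ when $t\in A$.
\begin{itemize}
\item If $t=z$, then $t$ acts as $1$ on the first summand and as $-1$ on the second. So $W^t$ is the first summand.
\item If $t\in A$ and $t\neq z$, then $C_S(t)=A$. By Lemma~\ref{lem:sign}(2), $\psi=\lambda_z+\lambda_u+\lambda_{uz}$ on $A$. Of these three characters, only $\lambda_t$ is $1$ on $t$.
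\item If $t\notin A$, then $t$ acts as $-1$ on the first summand and interchanges the two lines from which the second is built. So $d(t)=1$.
\end{itemize}

Now let $x\in S$ have order greater than two, and let $t$ be the involution in $\langle x\rangle$. Then $t\in\langle x^2\rangle\subseteq A$ and $W^x\subseteq W^t$. By the claim, $d(x)=1$ if $\lambda_t(x)=1$, and $d(x)=0$ otherwise. Lemma~\ref{lem:sign}(2) then gives $d(x^g)=d(x)$ whenever $x^g\in S$. As $d$ is also constant on involutions, $d$ respects fusion.

Put $m=|S|$. For odd $k$, the function $x\mapsto\psi(x^k)$ is a Galois conjugate of $\psi$, so it is a character. Let $\chi$ be the sum of these characters over the odd $k$ with $0<k<m$. Then
\[ \chi(x)=\sum_{k=1}^{m}\psi(x^k)-\sum_{k=1}^{m/2}\psi(x^{2k})=m\,d(x)-\frac m2\,d(x^2), \]
so $\chi$ respects fusion. Moreover $\chi(1)=3m/2$, and $\chi(t)=-m/2$ for every involution $t$. The sum of $\chi$ over any subgroup $E\cong(\mathbb{Z}/2)^2$ is therefore zero, which says that $[\chi|_E,1_E]=0$.
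\end{proof}

Propositions~\ref{prop:sc} and~\ref{prop:char} cover the two possibilities for $K$, so we have proved the following.

\begin{theorem}\label{thm:two}
If $G$ has rank two and even order, then $G$ has a $2$-effective character.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ divide $|G|$. If $p$ is odd, then $K$ is strongly closed by Theorem~\ref{thm:odd}, and Proposition~\ref{prop:sc} gives a $p$-effective character. If $p=2$, Theorem~\ref{thm:two} gives one. Proposition~\ref{prop:red} now provides the free action.
\end{proof}

\end{document}
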